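# Effective Coupling and Resonance Widths for Open Billiards of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coupling between a billiard and an attached waveguide without assuming chaotic dynamics. An exact sum rule shows that the coupling is critical in every channel separately, for every cavity, once it is averaged over a window which is wide compared with the inverse length of the enclosed piece of waveguide. The error bound has the optimal constant. For a large cavity we also find the coupling in narrower windows, where it can be arbitrarily overcritical. We then prove a Weyl law and the Moldauer–Simonius relation for the resonances of an individual billiard. For a waveguide protruding into the cavity the mean width is obtained in closed form. It is finite and grows quadratically with the number of channels.

## I. Introduction

The statistical theory of chaotic scattering starts from a closed system $H_{\rm in}$ whose states are coupled to $\Lambda$ channels by a matrix $W$ [1,2]. With the phase convention appropriate to a Neumann closure, the S-matrix is

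$$
S=-\frac{1-iK}{1+iK},\qquad K=\pi W^{T}\frac{1}{E-H_{\rm in}}W. \tag{1}
$$

The strength of the coupling is measured by

$$
g=\pi^2\langle W_{n,\lambda}^2\rangle/D, \tag{2}
$$

where $D$ is the mean level spacing. Beyond the critical value $g=1$, a few resonances become broad and the others are trapped near the real axis [3]. The mean width of the latter is given by the Moldauer–Simonius relation [4,5],

$$
\frac{\langle\Gamma\rangle}{D}=-\frac1\pi\ln|\det\bar S|, \tag{3}
$$

where $\bar S$ is the average S-matrix. At ideal coupling, $\bar S=0$, it diverges.

Pichugin, Schanz and Šeba [6] calculated $W$ for a billiard with a waveguide. They argued that $g=1$ for a chaotic billiard in the semiclassical limit, using quantum ergodicity, giving all channels the same mean weight and neglecting evanescent modes. Their numerical value was close to 1 also at low energy, which this argument does not explain. They left open how a billiard can produce overcritical coupling.

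The construction was developed further in Refs. [7,8]. Quantum ergodicity [9] and asymptotic completeness [10] have been proved for boundary values of eigenfunctions, but these are high-energy statements, and they do not control each channel uniformly. In the random coupling model [11,12], the mean impedance of a chaotic cavity is identified with the radiation impedance of its port, on the basis of random plane waves and ray sums.

Relation (3) was originally obtained by averaging over a statistically stationary spectrum. It has since been derived for random matrices [13] and disordered media [14]. For large quantum graphs with a bounded number of leads, Ingremeau [15] proved a Weyl law for the resonances and showed that $O(\gamma^{-5/2})$ of them are wider than $\gamma$. We know of no proof of (3) for an individual billiard.

The purpose of this paper is to answer three questions for cavities of arbitrary shape. On which energy scale is $g=1$ true? What replaces it on finer scales? What does the coupling imply for the actual resonances?

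Section II gives an exact form of (1) and a sum rule for $W$. In Sec. III we prove that the whole coupling matrix is the identity up to an optimal error, with no assumption on the cavity. Section IV treats narrow windows for large cavities. In Sec. V we prove (3) with an error bound, and in Sec. VI we evaluate all quantities for one particular mouth.

## II. A Sum Rule for the Coupling Constants

We set $\hbar=2m=1$ and $E=k^2$. The scattering system is an open set $\Omega\subset\mathbb R^2$ with Dirichlet walls. It contains the waveguide $x>-L$, $0<y<b$, where $L>0$ and both side walls belong to $\partial\Omega$. The rest of $\Omega$ is the cavity. No regularity is required, since all operators are defined by the quadratic form $\int|\nabla u|^2$. We write

$$
\phi_\lambda=\sqrt{2/b}\,\sin q_\lambda y,\qquad q_\lambda=\pi\lambda/b,\qquad k_\lambda=\sqrt{E-q_\lambda^2},
$$

and $u_\lambda(x)=\int_0^b\phi_\lambda u\,dy$.

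We use two ways of closing the system at $x=0$.

- The *wall closure* is that of Ref. [6]: a Neumann wall is placed across the guide.
- In the *channel closure*, only the modes $\lambda\le\Lambda$ end at $x=0$, with a Neumann condition. The other modes continue to $x=+\infty$. This is a Neumann version of the intermediate operator of Ref. [16].

For a bounded cavity, the spectrum of the channel closure is discrete below $q_{\Lambda+1}^2$. By the min-max principle, its counting function there lies between those for a Dirichlet and a Neumann wall.

For either closure let $\Psi_n$ be real orthonormal eigenfunctions with eigenvalues $E_n$, and let $\lambda,\mu\le\Lambda$. The coupling constants of Ref. [6] are $W_{n,\lambda}=\sqrt{k_\lambda/\pi}\,\Psi_{n,\lambda}(0)$. We collect them in a positive matrix-valued measure and its transform,

$$
\nu_{\lambda\mu}=\sum_n\Psi_{n,\lambda}(0)\Psi_{n,\mu}(0)\,\delta_{E_n},\qquad N(z)=\int\frac{d\nu(E)}{E-z}. \tag{4}
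$$

The sum includes an integral over any continuous spectrum. The integral $N(z)$ converges because $u\mapsto u_\lambda(0)$ is bounded on the form domain.

We first check that the channel closure makes (1) exact. Let $z=E+i\eta$ with $\eta>0$, and put $\kappa={\rm diag}(k_\lambda(z))$ with ${\rm Im}\,k_\lambda>0$. For $a\in\mathbb C^\Lambda$, let $u\in H_0^1(\Omega)$ solve

$$
(-\Delta-z)u=\delta(x)\sum_\lambda a_\lambda\phi_\lambda(y). \tag{5}
$$

Define the symmetric matrix $G$ by $(Ga)_\lambda=u_\lambda(0)$. In the guide, $u$ consists of the waves $(ia_\lambda/2k_\lambda)e^{ik_\lambda|x|}\phi_\lambda$ and their reflection from the cavity. Hence

$$
G=\tfrac i2\,\kappa^{-1/2}(1+S)\,\kappa^{-1/2}. \tag{6}
$$

This defines $S(z)$ also for an unbounded cavity. The vector of open components satisfies $u'(0^-)=a+i\kappa u(0)$. For the channel closure it also satisfies $u(0)=Nu'(0^-)$. Together with (6), this gives

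$$
S=(Z-1)(Z+1)^{-1},\qquad Z=iK=-i\kappa^{1/2}N\kappa^{1/2}. \tag{7}
$$

This is (1), with no evanescent mode neglected.

We shall need a bound which is independent of the cavity. Multiplying (5) by $\bar u$ gives $\|\nabla u\|^2-z\|u\|^2=(Ga)^\dagger a$. The region $x>0$ of the guide contributes at least $\sum_\lambda|u_\lambda(0)|^2/(2\,{\rm Im}\,k_\lambda)$ to $\|u\|^2$, and $\eta=2\,{\rm Re}\,k_\lambda\,{\rm Im}\,k_\lambda$. Therefore

$$
\min_\lambda{\rm Re}\,k_\lambda\;|Ga|^2\le\eta\|u\|^2\le|a|\,|Ga|.
$$

Let $J$ be a compact subinterval of the band $(q_\Lambda^2,q_{\Lambda+1}^2)$. For $E\in J$ and $0<\eta\le\eta_0$ it follows that

$$
\|G\|+\|S\|\le C,\qquad \|u\|_{H^1}^2\le C|a|^2/\eta, \tag{8}
$$

where $C$ depends only on $J$, $b$ and $\eta_0$.

The sum rule comes from the finite speed of waves, an idea that goes back to Levitan and Marchenko in one dimension [17]. It holds for both closures.

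Let $v_\lambda=\delta_\epsilon(x)\phi_\lambda(y)$, where $\delta_\epsilon\ge0$ is smooth, has unit integral and is supported in $(-\epsilon,0)$. Solve $w_{tt}=w_{xx}-q_\lambda^2w$ on $x<0$ with $w_x(0,t)=0$ and initial data $(\delta_\epsilon,0)$. For $|t|<L-\epsilon$ the solution has not reached $x=-L$. Thus $w\phi_\lambda$, extended by zero, solves the wave equation for $H_{\rm in}$, and it equals $\cos(t\sqrt{H_{\rm in}})v_\lambda$.

Now use $\cos2\vartheta=2\cos^2\vartheta-1$. It shows that for $|t|<2(L-\epsilon)$ the matrix element $\langle v_\lambda,\cos(t\sqrt{H_{\rm in}})v_\mu\rangle$ is the same as for an empty half-infinite guide. The spectral measure of that guide is $\delta_{\lambda\mu}(2/\pi)\,dk_\lambda$.

Let $f$ be even and entire, of exponential type less than $2L$, with $f(k)=O(k^{-2})$ on the real axis. Integrate the matrix element against the Fourier transform of $f$. We may then let $\epsilon\to0$, because $(1+H_{\rm in})f(\sqrt{H_{\rm in}})$ is bounded and $v_\lambda$ converges in the dual of the form domain. The result is

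$$
\int f(\sqrt E)\,d\nu_{\lambda\mu}(E)=\frac{\delta_{\lambda\mu}}{\pi}\int_{-\infty}^\infty f(k)\rho_\lambda(k)\,dk. \tag{9}
$$

Here $\rho_\lambda=|k|/\sqrt{k^2-q_\lambda^2}$ for $|k|>q_\lambda$, and $\rho_\lambda=0$ otherwise. Applying (9) to $f(sk)$ and letting $s\uparrow1$ extends it to type exactly $2L$. The right-hand side does not depend on the cavity.

## III. The Mean Coupling Strength

Consider a window $I=[E_-,E_+]$ with $E_\pm=k_\pm^2$, of width $\Delta E$ in energy and $\Delta k$ in wave number. Let the channels $\lambda\le\Lambda$ be open throughout $I$. In $W$ we use the mean $\bar k_\lambda$ of the values of $k_\lambda$ at the two ends. The coupling matrix of the window is

$$
\hat g_{\lambda\mu}(I)=\frac{\pi^2}{\Delta E}\sum_{E_n\in I}W_{n,\lambda}W_{n,\mu}
=\frac{\pi\sqrt{\bar k_\lambda\bar k_\mu}}{\Delta E}\,\nu_{\lambda\mu}(I). \tag{10}
$$

If $D$ is $\Delta E$ divided by the number of levels in $I$, then (2) is $g={\rm Tr}\,\hat g/\Lambda$.

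Let $\mathbf 1$ be the indicator of $[k_-,k_+]$. The Beurling–Selberg construction [18] provides entire functions $M_\pm$ of type $2L$ such that $M_-\le\mathbf 1\le M_+$ on the real axis and

$$
\int|M_\pm-\mathbf 1|\,dk=\frac\pi L,\qquad
|M_\pm-\mathbf 1|\le\sum_{s=\pm}\frac{\sin^2L(k-k_s)}{L^2(k-k_s)^2}. \tag{11}
$$

Insert $f(k)=M_\pm(k)+M_\pm(-k)$ into (9). For $k\ge0$ these two functions bound $\mathbf 1$ from above and below. Since $\nu$ is positive and $\int_{k_-}^{k_+}\rho_\lambda\,dk=\Delta E/2\bar k_\lambda$, we obtain the matrix inequalities

$$
-{\rm diag}(\epsilon^-_\lambda)\le\hat g-1\le{\rm diag}(\epsilon^+_\lambda),\qquad
\epsilon_\lambda^\pm=\frac{\int|M_\pm-\mathbf 1|\rho_\lambda\,dk}{\int_{k_-}^{k_+}\rho_\lambda\,dk}. \tag{12}
$$

To estimate $\epsilon^\pm_\lambda$, note that $\rho_\lambda$ is the boundary value of ${\rm Re}\,\zeta/\sqrt{\zeta^2-q_\lambda^2}$ from the upper half-plane. For $\zeta=k_0+iY$ with $k_0,Y>0$, Poisson's formula gives

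$$
\int\frac{Y\rho_\lambda(k)\,dk}{(k-k_0)^2+Y^2}\le\pi\left|\frac{\zeta}{\zeta-q_\lambda}\right|^{1/2}. \tag{13}
$$

Put $d=k_--q_\lambda\ge0$ and assume $L\Delta k\ge1$. We use $\sin^2t/t^2\le2/(1+t^2)$ and (13) with $Y=1/L$. The numerator in (12) is then at most

$$
\frac{4\pi}{L}\left[\frac{2k_+}{\max(d,1/L)}\right]^{1/2}.
$$

The denominator is at least $\Delta k\,\rho_\lambda(k_+)\ge\Delta k\,[k_+/(2d+2\Delta k)]^{1/2}$. This proves (14) below.

Away from the threshold we can do better. Suppose that $Ld\ge4(L\Delta k)^2$, and put $Y=\sqrt{d/L}$, so that $2\Delta k\le Y\le d/2$.

- For $|k-k_-|\le Y$ we have $\rho_\lambda(k)=\rho_\lambda(k_-)[1+O(Y/d)]$. By (11), this region contributes at most $(\pi/L)\rho_\lambda(k_-)[1+O(Y/d)]$ to the numerator.
- For $|k-k_-|>Y$ we have $|M_\pm-\mathbf 1|\le CL^{-2}/[(k-k_-)^2+Y^2]$. By (13), this region contributes at most $C\rho_\lambda(k_-)/L^2Y$.

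Both relative errors are $O((Ld)^{-1/2})$, and we arrive at the following statement.

**Result 1.** *Take any cavity, either closure, and any window with $L\Delta k\ge1$. Restrict $\hat g$ to any set of channels with $k_--q_\lambda\ge d\ge0$. In operator norm,*

$$
\|\hat g-1\|\le\frac{8\pi}{L\Delta k}\sqrt{1+\min(\Delta k/d,\;L\Delta k)}\le\frac{36}{\sqrt{L\Delta k}}. \tag{14}
$$

*If $Ld\ge4(L\Delta k)^2$, then with an absolute constant $C$*

$$
\|\hat g-1\|\le\frac{\pi}{L\Delta k}\left(1+\frac{C}{\sqrt{Ld}}\right). \tag{15}
$$

The constant $\pi$ is optimal. To see this, end the guide with a Dirichlet wall at $x=-L$. The levels of channel 1 are then spaced by $\pi/L$ in $k_1$, and each has $\Psi_{n,1}(0)^2=2/L$. A closed window that spans $j$ spacings and contains $j+1$ of these levels has $\hat g_{11}=1+1/j$. As $k\to\infty$, this equals $1+\pi/L\Delta k$.

Critical coupling therefore needs neither chaos nor many channels, and it holds at low energy as well. Result 1 also shows that the coupling vectors of different channels are nearly orthogonal, which is usually postulated in random-matrix models.

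## IV. Local Coupling of a Large Cavity

A large cavity has many levels in windows much narrower than those of Result 1. To treat these windows we keep the waveguide and the band fixed and use the channel closure.

Let $\Omega_\infty$ be a fixed unbounded domain which describes the mouth of the guide with the distant walls removed. Let $\Omega_R$ be any system with a bounded cavity which coincides with $\Omega_\infty$ in the disk $r<R$ about the center of the cross section $x=0$. We denote the S-matrices by $S_\infty$ and $S_R$. From now on $R$ is large, and all constants are independent of $R$ and of the walls outside the disk.

Let $u$ and $v$ solve (5) in $\Omega_R$ and $\Omega_\infty$, with unit sources in the channels $\lambda$ and $\mu$. We first estimate the decay of $v$ by the method of Combes and Thomas [19].

Put $p=\min\{\max(r-R/4,0),R/4\}$ and $V=e^{\beta p}v$. Testing the equation for $v$ with $e^{2\beta p}\bar v$ gives

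$$
\|\nabla V\|^2-\beta^2\|V\nabla p\|^2+2i\beta\,{\rm Im}\!\int\bar V\,\nabla p\cdot\nabla V-z\|V\|^2=\overline{v_\mu(0)}.
$$

By (8) the right-hand side is bounded. For bounded $\beta$, the real part yields $\|\nabla V\|^2\le C(1+\|V\|^2)$. The imaginary part yields $\eta\|V\|^2\le C+2\beta\|V\|\|\nabla V\|$. Taking $\beta$ to be a small multiple of $\eta$, we find $\|V\|_{H^1}^2\le C/\eta$. Hence

$$
\|v\|_{H^1(r>R/2)}\le C\eta^{-1/2}e^{-cR\eta}.
$$

Now choose a cutoff $\xi$ which equals 1 for $r\le R/2$, is supported in $r<R$, and satisfies $|\nabla\xi|\le C/R$. Test the equation for $u$ with $\xi v$ and that for $v$ with $\xi u$. Subtraction gives

$$
(G_R-G_\infty)_{\mu\lambda}=\int\nabla\xi\cdot(u\nabla v-v\nabla u).
$$

By (8) and the decay of $v$, this is at most $Ce^{-cR\eta}/R\eta$. For $R\eta\le1$ we use the bound on $G$ in (8) instead. Altogether,

$$
\|S_R(z)-S_\infty(z)\|\le Ce^{-cR\eta}\qquad(E\in J,\ 0<\eta\le\eta_0). \tag{16}
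$$

In this section and the next we assume that *$S_\infty(z)$ extends continuously to the real interval $J$*. This is the limiting absorption principle for the radiating mouth. It is verified for our example in Sec. VI.

Suppose also that $1-S_\infty(E)$ is invertible on $J$. For small $\eta_0$, the matrices $Z_\infty=(1+S_\infty)(1-S_\infty)^{-1}$ and $N_\infty=i\kappa^{-1/2}Z_\infty\kappa^{-1/2}$ are then bounded and continuous on $J\times[0,\eta_0]$. Put $\eta_1=C_1/R$ with $C_1$ sufficiently large. By (16), $\|N_R-N_\infty\|\le Ce^{-cR\eta}$ for $\eta\ge\eta_1$.

We recover $\nu(I)$ by Pleijel's argument [20]. For a unit vector $a$, let $m(z)=a^\dagger N_R(z)a$ and $s_\pm=(t-E_\pm)/\eta_1$, where $t$ is the integration variable of $\nu$. Then

$$
\frac1\pi{\rm Im}\!\int_Im(E+i\eta_1)\,dE=\frac1\pi\int(\arctan s_--\arctan s_+)\,a^\dagger d\nu\,a,
$$

$$
\eta_1m(E_\pm+i\eta_1)=\int\frac{s_\pm+i}{1+s_\pm^2}\,a^\dagger d\nu\,a.
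$$

Since $\frac\pi2\,{\rm sgn}\,s-\arctan s=s/(1+s^2)+O(1/(1+s^2))$, the first integral differs from $a^\dagger\nu(I)a$ by $O(\eta_1\max_\pm|m(E_\pm+i\eta_1)|)=O(1/R)$.

Deform the path of integration into the other three sides of the rectangle $I\times[\eta_1,\eta_0]$. Replacing $N_R$ by $N_\infty$ on these sides costs $O(1/R)$. Moving the path for $N_\infty$ to the real axis costs another $O(1/R)$. Thus

$$
\nu(I)=\frac1\pi\int_I{\rm Im}\,N_\infty\,dE+O(1/R).
$$

Inserting this into (10), with $\bar k_\lambda/k_\lambda=1+O(\Delta E)$, gives our second result.

**Result 2.** *Let $S_\infty$ be continuous up to $J$, and let $1-S_\infty$ be invertible there. For every window $I\subset J$ and every cavity $\Omega_R$,*

$$
\hat g(I)=\frac1{\Delta E}\int_I(1-S_\infty^\dagger)^{-1}(1-S_\infty^\dagger S_\infty)(1-S_\infty)^{-1}\,dE
+O\!\left(\Delta E+\frac1{R\Delta E}\right). \tag{17}
$$

The integrand is the Hermitian part of the radiation impedance $Z_\infty$, as predicted for chaotic cavities in Ref. [11]. Here it is obtained for each individual cavity, whatever its dynamics, in all windows with $1/R\ll\Delta E\ll1$.

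## V. Resonances

For a bounded cavity, (7) continues $S$ meromorphically across the band. We have

$$
F_R(z):=\det S_R(z)=\frac{\det(N-i\kappa^{-1})}{\det(N+i\kappa^{-1})},\qquad
F_R(\bar z)=1/\overline{F_R(z)}.
$$

In the lower half-plane, $N-i\kappa^{-1}$ has a negative definite imaginary part, so the numerator does not vanish. The poles of $F_R$ there are therefore exactly the zeros of $\det(1+iK)$. These are the resonances $\mathcal E_n-i\Gamma_n/2$, counted with multiplicity. Their complex conjugates are the zeros of $F_R$. On $J$, the function $F_R$ is analytic and has modulus 1.

An eigenstate of $H_{\rm in}$ with $W_{n,\lambda}=0$ for all open channels is a bound state of the open billiard. We count it as a resonance with $\Gamma_n=0$.

In this section we assume that $F_\infty=\det S_\infty$ has no zero on $J$, which means that no channel is exactly ideal. No assumption on $1-S_\infty$ is needed. By (8) and (16), $|F_R-F_\infty|\le Ce^{-cR\eta}$.

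Take any fixed rectangle over $J$ with no zero of $F_\infty$ on its boundary. By Rouché's theorem, each zero of $F_\infty$ inside it attracts zeros of $F_R$ of the same total multiplicity, at a distance $O(e^{-c'R})$. We call the corresponding resonances *broad*. Away from these points $|F_\infty|$ is bounded below, so all other zeros of $F_R$ lie below a height $\eta_1=C_1/R$. We call these resonances *narrow*. The sums below run over narrow resonances only.

Choose $\eta_0$ so small that $F_\infty$ has no zero in $J\times[0,\eta_0]$. The function $w=\ln|F_R/F_\infty|$ is subharmonic and bounded above there. For sufficiently large $C_1$ it satisfies $|w|\le Ce^{-cR\eta}$ when $\eta\ge\eta_1$.

To control $w$ near the axis, consider the disk of radius $\eta_1$ about $E+i\eta_1$. At its center $w\ge-C$. The sub-mean-value inequality and the upper bound on $w$ therefore show that the mean of $|w|$ over the disk is bounded.

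We integrate this bound over $E$. A point at height $\eta\le\eta_1$ belongs to the disks with centers in an interval of length $2\sqrt{\eta(2\eta_1-\eta)}\ge2\eta$. For a window $I$ in a fixed compact part of the interior of $J$, with $\Delta E\ge1/R$, we obtain

$$
\int_I dE\int_0^{\eta_0}\eta\,|w|\,d\eta\le C\,\Delta E/R^2. \tag{18}
$$

Let $\chi(E)$ be smooth and supported in $I$. Let $\psi(\eta)$ be a smooth cutoff equal to 1 for $\eta\le\eta_0/2$ and to 0 near $\eta_0$. For a smooth test function $\Phi$ of this support, Green's formula reads

$$
\iint w\,\Delta\Phi=2\pi\sum_{\Gamma_n>0}\Phi(\mathcal E_n,\Gamma_n/2)+\int_{\eta=0}(\Phi\,\partial_\eta w-w\,\partial_\eta\Phi)\,dE. \tag{19}
$$

First take $\Phi=\eta\chi\psi$. On the axis, $w=-\ln|F_\infty|$. The term $\Phi\,\partial_\eta w$ tends to zero there, because $\ln|F_\infty|$ is harmonic and continuous up to $J$. Hence

$$
\pi\sum_n\Gamma_n\chi(\mathcal E_n)+\int\chi\ln|F_\infty|\,dE=\iint w\,[\eta\chi''\psi+\chi\,(\eta\psi)''].
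$$

The first term on the right is bounded by (18). The second is exponentially small, since it is supported in $\eta\ge\eta_0/2$. This proves (20) below.

To count the resonances, fix $\chi$ and apply (19) to $\ln|F_R|$ with $\Phi=(\chi-\eta^2\chi''/2)\psi$. Near the axis $\Delta\Phi=O(\eta^2)$, so the left-hand side is $O(1)$ by (18). On the axis, $\ln|F_R|=0$ and $\partial_\eta\ln|F_R|=-\theta'$, where $\theta=\arg F_R$.

Replacing $\Phi$ by $\chi$ in the sum costs at most $C\sum_{\mathcal E_n\in I}\Gamma_n^2$. This is $O(1/R)$, by $\Gamma_n\le2\eta_1$ and (20) with a wider weight. Thus

$$
\sum_{\Gamma_n>0}\chi(\mathcal E_n)=\frac1{2\pi}\int\chi\,\theta'\,dE+O(1).
$$

In terms of the real eigenvalues $K_a$ of $K$, Eq. (7) gives

$$
\theta=\pi\Lambda-2\sum_a\arctan K_a+2\pi\ell(E),
$$

where $\ell$ is an integer which is constant between the poles of $K$. At a pole whose residue has rank $j$, exactly $j$ eigenvalues jump from $-\infty$ to $+\infty$, while the others are continuous. Since $\theta$ is continuous, $\ell$ increases by $j$.

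The arctangents are bounded. Integration by parts therefore shows that $(2\pi)^{-1}\int\chi\theta'\,dE$ counts the levels of $H_{\rm in}$, each with the rank of its residue, up to $O(1)$. The eigenstates missed in this count are precisely the bound states. We have proved the following.

**Result 3.** *Let $S_\infty$ be continuous up to $J$, with $\det S_\infty\ne0$ there. The following statements hold for every cavity $\Omega_R$.*

*(i) In a fixed rectangle as above, the broad resonances are exponentially close to the complex conjugates of the zeros of $\det S_\infty$. All other resonances have $\Gamma_n\le C/R$.*

*(ii) For smooth $\chi$ supported in an interior window with $\Delta E\ge1/R$,*

$$
\sum_n\Gamma_n\chi(\mathcal E_n)=-\frac1\pi\int\chi\ln|\det S_\infty|\,dE+O\!\left(\frac{\Delta E\,\|\chi''\|_\infty}{R^2}\right). \tag{20}
$$

*(iii) For fixed $\chi$, the narrow resonances are as numerous as the levels of $H_{\rm in}$:*

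$$
\sum_n\chi(\mathcal E_n)=\sum_n\chi(E_n)+O(1). \tag{21}
$$

For a weight of fixed shape and width $\Delta E$, the error in (20) per unit energy is $O((R\Delta E)^{-2})$.

Now fix $\chi\ge0$ and define $1/D=\sum_n\chi(E_n)/\int\chi\,dE$. For cavities which obey Weyl's law, $D\simeq4\pi/\text{area}$. Dividing (20) by (21) gives the Moldauer–Simonius relation (3) with $\bar S=S_\infty$, both sides averaged with the weight $\chi$, up to an error $O(R^{-2}+D)$.

Equation (20) also shows that at most $C/\gamma$ narrow resonances in a window are wider than $\gamma$. Hence only a fraction $O(1/t)$ of them have $\Gamma_n>tD$. Typical widths are thus at most of the order of the level spacing, far below the bound in (i).

## VI. An Exactly Solvable Mouth

Let the waveguide have thin walls and protrude into the cavity. Then $\Omega_\infty$ is the plane without the two half-lines $x\ge-L$, $y=0,b$. This radiation problem was solved by Weinstein with the Wiener–Hopf method [21,22]. We recall the solution in our normalization and then compute its determinant.

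Channels with odd and even $\lambda$ decouple by reflection symmetry. We treat one class at a time. Upper signs and $\sigma=1$ refer to odd $\lambda$, and lower signs and $\sigma=0$ to even $\lambda$. For ${\rm Im}\,z>0$, let $k=\sqrt z$ and $\gamma(\alpha)=\sqrt{\alpha^2-z}$ with ${\rm Re}\,\gamma>0$. The kernel factorizes as

$$
Q(\alpha)=\frac{1\pm e^{-\gamma b}}{2\gamma}=Q_+(\alpha)Q_+(-\alpha),
$$

$$
Q_+(\alpha)=[-2i(\alpha+k)]^{-1/2}\exp\left\{\frac1{2\pi i}\int_{-\infty}^\infty\frac{\ln(1\pm e^{-\gamma(t)b})}{t-\alpha}\,dt\right\}. \tag{22}
$$

The factor $Q_+$ is analytic and nonzero in the upper half-plane, and it is of order $|\alpha|^{-1/2}$ at infinity.

Put $X=x+L$, and define

$$
h(X)=\frac1{2\pi}\int\hat h(\alpha)e^{i\alpha X}d\alpha,\qquad \hat h(\alpha)=\frac{Q_+(\alpha)}{\alpha+k_\lambda}.
$$

Then $h\in H^{1/2}$, and $h=0$ for $X>0$. Let $u$ be the $H^1$ function which equals $h$ on $y=b$ and $\pm h$ on $y=0$, and which solves the Helmholtz equation off these two lines.

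The jump $\partial_yu(b^-)-\partial_yu(b^+)$ has the Fourier transform $\hat h/Q=1/[(\alpha+k_\lambda)Q_+(-\alpha)]$. For $X<0$, closing the contour in the lower half-plane shows that the jump equals $-ie^{-ik_\lambda X}/Q_+(k_\lambda)$. It is cancelled by adding, in the strip $0<y<b$, the incoming wave

$$
\frac{i\,\phi_\lambda(y)\,e^{-ik_\lambda X}}{\phi_\lambda'(b)\,Q_+(k_\lambda)}.
$$

This wave decays as $X\to-\infty$, so the sum is the scattering state. It is unique because ${\rm Im}\,z>0$.

The component $u_\mu$ has the transform $-2\phi_\mu'(b)\hat h/(\alpha^2-k_\mu^2)$. For $X>0$ it therefore equals $-i\phi'_\mu(b)\hat h(k_\mu)e^{ik_\mu X}/k_\mu$. Normalizing to unit flux at $x=0$, we find within each class

$$
(S_\infty)_{\mu\lambda}=-\frac{v_\mu v_\lambda}{k_\mu+k_\lambda},\qquad
v_\lambda=\frac{\phi'_\lambda(b)\,Q_+(k_\lambda)\,e^{ik_\lambda L}}{\sqrt{k_\lambda}}. \tag{23}
$$

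To pass to real $z$, rotate the line of integration in (22) to $e^{-i\pi/8}\mathbb R$. No singularity is crossed. On the new line, $1\pm e^{-\gamma b}$ stays away from zero as $z$ approaches a point inside the band. Hence $Q_+(k_\lambda)$ extends continuously and does not vanish. This verifies the continuity assumed in Secs. IV and V.

For real $k$ and $0<\alpha<k$ with $\alpha\ne k_\mu$, the Plemelj formula applied to (22) gives

$$
\ln|Q_+(\alpha)|^2=\ln|Q(\alpha)|+\frac1\pi\,{\rm P}\!\!\int_{-k}^k\frac{\arg Q(t)}{t-\alpha}\,dt.
$$

For $|t|<k$ we have $\gamma=-i\sqrt{k^2-t^2}$, and therefore

$$
\arg Q(t)=\frac b2\sqrt{k^2-t^2}+\frac{\pi\sigma}2-\pi\,\#\{\mu:\ |t|<k_\mu\}.
$$

Here $\mu$ runs over the open channels of the class. The integrals are elementary; in particular, ${\rm P}\!\int_{-k}^k\sqrt{k^2-t^2}\,dt/(t-\alpha)=-\pi\alpha$. They give

$$
|Q_+(\alpha)|^2=|Q(\alpha)|\,e^{-\alpha b/2}\left(\frac{k-\alpha}{k+\alpha}\right)^{\sigma/2}\prod_\mu\left|\frac{k_\mu+\alpha}{k_\mu-\alpha}\right|.
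$$

Let $\alpha\to k_\lambda$, and use $|Q'(k_\lambda)|=bk_\lambda/2q_\lambda^2$ and $\phi_\lambda'(b)^2=2q_\lambda^2/b$. We obtain

$$
|v_\lambda|^2=2k_\lambda e^{-\tau_\lambda}\prod_{\mu\ne\lambda}\left|\frac{k_\mu+k_\lambda}{k_\mu-k_\lambda}\right|,\qquad
\tau_\lambda=\frac{k_\lambda b}2+\sigma\,{\rm artanh}\frac{k_\lambda}k. \tag{24}
$$

Products of this type also occur for the barrier billiard [23]. Here they cancel against the Cauchy determinant

$$
\det\frac1{k_\mu+k_\lambda}=\prod_\lambda\frac1{2k_\lambda}\prod_{\lambda<\mu}\left(\frac{k_\lambda-k_\mu}{k_\lambda+k_\mu}\right)^2.
$$

Multiplying the two classes leaves $|\det S_\infty|=\exp(-\sum_{\lambda\le\Lambda}\tau_\lambda)$. The Cauchy determinant is nonzero for complex $z$ as well. Thus the hypotheses of Result 3 hold on every compact part of every band, and there are no broad resonances.

For a single channel, $S_\infty=e^{-\tau_1+i\vartheta}$ with $\vartheta=2k_1L+\vartheta_0(E)$, where $\vartheta_0$ is independent of $L$. Since $\tau_1>0$, Result 2 applies too.

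**Result 4.** *For a protruding thin-walled guide and arbitrary distant walls, let first $R\to\infty$ and then let the window shrink to an energy $k^2$ inside a band. Then*

$$
\frac{\langle\Gamma\rangle}D\;\longrightarrow\;\frac b{2\pi}\sum_{\lambda\le\Lambda}k_\lambda+\frac1\pi\sum_{\substack{\lambda\le\Lambda\\ \lambda\ {\rm odd}}}{\rm artanh}\frac{k_\lambda}k. \tag{25}
$$

*With one open channel, the coupling in the same limit is*

$$
g=\frac{\sinh\tau_1}{\cosh\tau_1-\cos\vartheta}. \tag{26}
$$

Replacing the sums in (25) by integrals gives $\pi\Lambda^2/8+O(\Lambda)$. This differs both from the infinite mean width predicted by ideal coupling and from the Weisskopf estimate $\Lambda/2\pi$.

As $L$ varies, (26) takes every value between $\tanh(\tau_1/2)$ and $\coth(\tau_1/2)$. Near the threshold $\tau_1\to0$. Hence every positive value of $g$ occurs in this limit, in windows with arbitrarily many levels and with no tunneling barrier in the guide. The distant walls may be chosen freely, in particular so as to make the dynamics chaotic.

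The average of (26) over $\vartheta$ is exactly 1, in agreement with Result 1. The mean width (25) is independent of $L$, as it must be.

## VII. Conclusions

We have shown that the critical value found in Ref. [6] follows from the finite speed of waves alone. It holds channel by channel for every billiard, in windows with $L\Delta k\gg1$, and the constant in the error term (15) is optimal.

In narrower windows the coupling of a large cavity is fixed by its mouth, and it can be far from critical. An overcritical $g$ does not by itself imply that broad resonances split off. In our example $g$ can be arbitrarily large, and there are none. The criterion is the presence of a zero of $\det S_\infty$ in the upper half-plane. The remaining resonances obey a Weyl law and the Moldauer–Simonius relation, without any ensemble average.

Result 1 is unconditional. Results 2 and 3 concern a fixed number of channels and use the stated hypotheses on the mouth, which we have verified only for the geometry of Sec. VI. The quadratic law following (25) refers to the limit $R\to\infty$ taken before $\Lambda\to\infty$. We have not treated windows narrower than $1/R$, or the full distribution of the widths. Both are expected to depend on the classical dynamics.
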